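\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[claim]{Lemma}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PALC}{\mbox{Prob-}\ALC}
\newcommand{\PEL}{\mbox{Prob-}\EL}
\newcommand{\KS}{\mathbf{K}\times\mathbf{S5}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cmp}{\mathrel{\rhd}}
\newcommand{\req}{\ \rightsquigarrow\ }
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\qini}{q_{\mathsf{ini}}}
\newcommand{\qfin}{q_{\mathsf{fin}}}
\newcommand{\qrec}{q_{\mathsf{rec}}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Ch}{\mathsf{A}}
\newcommand{\Do}{\mathsf{Do}}
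\newcommand{\Ini}{\mathsf{Ini}}
\newcommand{\Inp}{\mathsf{Input}}
\newcommand{\Cl}{\mathsf{C}_i^{\circ}}
\newcommand{\Cg}{\mathsf{C}_i^{\bullet}}
\newcommand{\Fu}{\mathsf{F}}
\newcommand{\Er}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\sub}{\textit{sub}}

\begin{document}

\title{The decision problem of description logics with probabilistic roles,
and real-valued faulty counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The description logics $\PALC$ and $\PEL$ of Lutz and Schr\"oder express subjective
uncertainty by comparing the probabilities of concepts and roles with constant thresholds.
They are decidable if probabilities apply to concepts only, and also if the only thresholds
are $0$ and $1$. Whether the full logics are decidable has been open since their introduction
in 2010. We show that they are not: in both, subsumption with respect to general TBoxes is
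$\Pi^1_1$-complete. The lower bound needs no negation or disjunction, and it holds for a fixed
TBox with one probabilistic role and any one threshold strictly between $0$ and $1$.
Without TBoxes, on the other hand, satisfiability in $\PALC$ is {\sc NExpTime}-complete.
Our negation-free axioms pass a probability from one object to the next only up to an error of
known sign and unknown size. We therefore adapt the faulty approximation method of Hampson,
Kikot and Kurucz. Each counter of a machine is stored twice, so that the errors push the two
copies in opposite directions, and an exact computation is recovered from between them.
\end{abstract}

\section{Introduction}\label{intro}

The description logic $\ALC$ is a notational variant of the multimodal logic $\mathbf K$, and
reasoning with a terminology, or \emph{TBox}, amounts to global modal consequence
\cite{Schild91}. Its fragment $\EL$, which has only conjunction and existential restrictions,
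admits reasoning in polynomial time and underlies large medical ontologies \cite{BBL05}.
Much of the knowledge in such ontologies is uncertain. In order to represent it, Lutz and
Schr\"oder \cite{LS10} introduced the logics $\PALC$ and $\PEL$, as fragments of Halpern's
first-order logic of subjective probability \cite{Halpern90}. Their semantics is
two-dimensional: there is a domain of objects, and a probability distribution on a set of
possible worlds over this domain. An operator such as $P_{>1/2}$ may be applied both to
concepts and to roles, as in
\[
\exists P_{>1/2}\,\mathsf{hasDisease}.\mathsf{Infectious}\ \sqsubseteq\
P_{>1/2}\,\mathsf{Contagious}.
\]

Halpern's logic is highly undecidable \cite{AH94}, and the complexity of these fragments was
investigated in detail in \cite{LS10,GJLS11,GJLS17}. If probabilities are applied to concepts
only, then $\PALC$ is {\sc ExpTime}-complete, just like $\ALC$. (The good behaviour of this
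case was later explained in terms of monodic fragments \cite{JLGS14}.) With probabilistic
roles, decidability is known when the only thresholds are $0$ and $1$. Undecidability is known
for proper extensions of the language, by linear inequalities between probabilities or by
independence constraints. The decision problem of $\PALC$ itself was left open in
\cite{LS10,GJLS17}. To the best of our knowledge it has remained open, even for $\PEL$, and
the best lower bound for $\PALC$ has been {\sc 2ExpTime}-hardness.

In this paper we solve the problem. There are reasons to hope for a positive answer. The
language can compare a probability only with a constant, so a TBox seems to see no more than
finitely many intervals of values. Also, replacing $0$ and $1$ by arbitrary thresholds costs
nothing in $\PALC$ as long as there are no probabilistic roles. Nevertheless, we show
(Theorem~\ref{t:main}) that a single threshold strictly between $0$ and $1$, together with a
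single probabilistic role, makes even $\EL$ highly undecidable. In particular:
\begin{enumerate}
\item[(i)]
Subsumption is $\Pi^1_1$-complete in both $\PALC$ and $\PEL$ (Corollary~\ref{co:full}). So
neither logic has a sound and complete effective proof system.
\item[(ii)]
Among the fragments obtained by restricting the available probability operators, the known
decidable ones are the only decidable ones (Corollary~\ref{co:dich}).
\end{enumerate}
Table~\ref{tab} places these results among the earlier ones.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{l||l|l|l|}
& no probabilistic roles, & probabilistic roles, & {\bf probabilistic roles,}\\
& arbitrary thresholds & thresholds $0$ and $1$ & {\bf some other threshold}\\
\hline\hline
$\PALC$ & {\sc ExpTime}-complete & {\sc 2ExpTime}-complete & {\bf $\Pi^1_1$-complete}\\
& \cite{LS10,GJLS17} & \cite{LS10,GJLS17} & {\bf Cor.~\ref{co:dich}}\\
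\hline
$\PEL$ & {\sc ExpTime}-complete & {\sc PSpace}-complete & {\bf $\Pi^1_1$-complete}\\
& \cite{LS10,GJLS11} & \cite{GJLS11,GJLS17} & {\bf Cor.~\ref{co:dich}}\\
\hline
\end{tabular}
\caption{Subsumption with respect to general TBoxes.}\label{tab}
\end{center}
\end{table}

Restricting the semantics to finite models does not help, as subsumption is then still not
recursively enumerable (Theorem~\ref{t:fin}). The TBox, however, is essential: without it,
satisfiability of $\PALC$-concepts is {\sc NExpTime}-complete (Theorem~\ref{t:dec}).

Other extensions of $\EL$ are known to be undecidable, for instance those with linear time and
rigid roles \cite{AKLWZ07}, or with \L ukasiewicz semantics \cite{BCP17}. In the former the
second dimension is ordered, and in the latter addition is built into the conjunction. Here the
worlds are unordered, as in the decidable combinations of description logics with
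$\mathbf{S5}$ \cite{ALT07}, and the connectives are classical.

\paragraph{On the method of proof.}
Our starting point is an idea of Hampson, Kikot and Kurucz \cite{HKK16}. They proved that the
modal product logic $\KS$ becomes undecidable when a `diagonal' constant is added. Having no
apparent way to describe the steps of a counter machine exactly, they described two faulty
computations that share their instructions. In one of them counters may lose value, and in the
other they may gain value. The first certifies the decrements, the second certifies the zero
tests, and so the shared instructions can also be executed without errors.

We have no diagonal, and cannot count worlds at all. Instead, we store counters in
probabilities. Three obstacles have to be overcome.
\begin{itemize}
\item[(i)]
\emph{Two probabilities cannot be compared.} We compare them indirectly. Suppose that two
auxiliary events $G_0$, $G_1$ have probability greater than $1/2$, that any two of
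$G_0,G_1,U$ together imply $V$, and that the three never hold together. Then their indicator
functions satisfy $\chi_{G_0}+\chi_{G_1}+\chi_U\leq 1+\chi_V$, and so $\Pr(V)>\Pr(U)$. In a
similar way, any threshold strictly between $0$ and $1$ yields all inequalities
$\Pr(V)>a\Pr(U)+b$ with rational $a\geq 0$ and $b$. Reasoning about probabilities through sums
of indicator functions is familiar from \cite{Scott64,HM01}.
\item[(ii)]
\emph{There is no disjunction.} Instructions are chosen by the pigeonhole principle. This
source of nondeterminism in $\PEL$ was found in \cite{LS10,GJLS11}.
\item[(iii)]
\emph{The inequalities go one way.} They bound the probabilities at a successor object only
from above, and for the operators $P_{>p}$ they are strict. So each step may, or even must,
lose some probability. This is where we use the idea of \cite{HKK16}. We store a counter value
$c$ both as $1-2^{-c-1}$ and as $2^{-c-1}$. A loss of probability decreases the counter in the
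first encoding, and increases it in the second. (Exponential encodings of counters are standard
for hybrid automata, see \cite{HKPV98}.)
\end{itemize}
The decidability result is proved using quasimodels and linear programming.

\medskip
Section~\ref{defs} defines the logics. Section~\ref{expect} relates them to products of modal
logics and makes two preliminary observations. In Section~\ref{cm} we give a real-valued
version of faulty approximation. Sections~\ref{undec} and~\ref{decid} contain the
undecidability and decidability proofs, and Section~\ref{open} lists some questions that they
leave unanswered.

\section{Probabilistic description logics}\label{defs}

An \emph{operator} is an expression $P_{>p}$ with $0\leq p<1$, or $P_{\geq p}$ with
$0<p\leq 1$, where the \emph{threshold} $p$ is rational. We use $\cmp$ for either of $>$ and
$\geq$. Note that for every operator $P_{\cmp p}$ we have $1\cmp p$, but not $0\cmp p$.
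Given countably infinite sets of concept names $A$ and role names $r$, the \emph{roles} and
\emph{concepts} of $\PALC$ are
\[
\sigma::=\ r\mid P_{\cmp p}\,r,\qquad\qquad
C::=\ \top\mid A\mid\neg C\mid C\sqcap D\mid\exists\sigma.C\mid P_{\cmp p}\,C .
\]
Roles of the form $P_{\cmp p}\,r$ are called \emph{probabilistic}. We write $\bot$ for
$\neg\top$. A \emph{TBox} is a finite set of \emph{inclusions} $C\sqsubseteq D$. The logic
$\PEL$ is the fragment without $\neg$, and $\PEL_\bot$ is the fragment where $\neg$ occurs only
in $\bot$.

An \emph{interpretation} $\I$ consists of a non-empty set $\Delta$ of \emph{objects}, a finite
or countably infinite set $W$ of \emph{worlds}, a function $\mu:W\to[0,1]$ with
$\sum_{w\in W}\mu(w)=1$, and sets $A^w\subseteq\Delta$ and $r^w\subseteq\Delta\times\Delta$ for
all names $A$, $r$ and all $w\in W$. For $X\subseteq W$, let $\mu(X):=\sum_{w\in X}\mu(w)$.
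Writing
\[
\Pr\nolimits_d(C):=\mu\{w: d\in C^w\},\qquad
\Pr\nolimits_{d,e}(r):=\mu\{w:\tup{d,e}\in r^w\},
\]
we interpret the remaining roles and concepts by taking $\top^w:=\Delta$,
$(\neg C)^w:=\Delta-C^w$, $(C\sqcap D)^w:=C^w\cap D^w$, and
\begin{align*}
(P_{\cmp p}\,r)^w&:=\{\tup{d,e}:\Pr\nolimits_{d,e}(r)\cmp p\},\\
(P_{\cmp p}\,C)^w&:=\{d:\Pr\nolimits_d(C)\cmp p\},\\
(\exists\sigma.C)^w&:=\{d:\tup{d,e}\in\sigma^w\mbox{ for some }e\in C^w\}.
\end{align*}
We call $\I$ a \emph{model} of a TBox $\T$ if $C^w\subseteq D^w$ for all $C\sqsubseteq D$ in
$\T$ and all $w\in W$. We write $\T\models C\sqsubseteq D$ if every model of $\T$ is a model of
$\{C\sqsubseteq D\}$. Two problems will concern us:

\medskip\noindent
\underline{{\sc Subsumption:}}\ \ Given $\T$, $C$ and $D$, does $\T\models C\sqsubseteq D$ hold?

\medskip\noindent
\underline{{\sc Satisfiability:}}\ \ Given $\T$ and $C$, is $C^w\ne\emptyset$ for some world $w$
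in some model of $\T$?

\medskip\noindent
If the answer to the second question is yes, then $C$ is called \emph{$\T$-satisfiable}.
Clearly, $\T\models C\sqsubseteq D$ iff $C\sqcap\neg D$ is not $\T$-satisfiable. The framework
of \cite{LS10,GJLS17} has further features, such as probabilistic assertions about named
individuals. Our lower bounds do not need them.

\paragraph{Terminology.}
A concept or role is \emph{rigid} in $\I$ if its extension is the same in all worlds. For a
rigid role $\rho$, we write $d\,\rho\,e$ if $\tup{d,e}$ is in this extension. We say that an
object $d$ \emph{meets} a concept $C$ if $d\in C^w$ for at least one world $w$, possibly of
probability $0$.

\section{Probabilistic roles: how hard can they be?}\label{expect}

Every probabilistic role $\rho$ is rigid. So $\exists\rho$ moves along the objects and keeps the
world fixed, while an operator on concepts moves along the worlds and keeps the object fixed.
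In particular, $\exists\rho$ and $P_{>0}$ behave like the two diamonds of the product logic
$\KS$ (see \cite{GKWZ03}). The thresholds $0$ and $1$ do not lead far from this logic: by
\cite{LS10,GJLS17},
\begin{equation}\label{known}
\mbox{subsumption in $\PALC$ is decidable if the only operators are $P_{>0}$ and $P_{\geq 1}$.}
\end{equation}
But rigidity also lets numerical information travel between objects. For every concept $C$,
\begin{equation}\label{mono}
\mbox{if $d\,\rho\,e$, then}\quad\Pr\nolimits_d(\exists\rho.C)\geq\Pr\nolimits_e(C).
\end{equation}
Our lower bounds exploit this inequality. The following observation shows how far they can go.

\begin{proposition}\label{p:upper}
Subsumption in $\PALC$ is in $\Pi^1_1$.
\end{proposition}

\begin{proof}
We show that satisfiability is in $\Sigma^1_1$. Suppose that $d$ meets $C$ in a model of $\T$.
For each world $w$, each subconcept $\exists\sigma.D$ of $\T$ or $C$, and each object in
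$(\exists\sigma.D)^w$, choose a witness. As $W$ is countable, so is the closure $\Delta'$ of
$\{d\}$ under these choices. By induction, restricting the model to $\Delta'$ does not change
the truth of any subconcept at any object of $\Delta'$. So countable domains suffice.

An interpretation with a countable domain can be coded by a function $f:\omega\to\omega$ that
lists the binary digits of the numbers $\mu(w)$ and the extensions of the finitely many
relevant concepts and roles. Comparing the sum of a series of non-negative reals with a
rational is an arithmetical condition. Hence it is an arithmetical property of $f$ that the
weights add up to $1$, the extensions obey the semantic clauses, $\T$ holds, and some object
meets $C$.
\end{proof}

Next, it will be convenient to use $\bot$. It can be removed much as in $\EL$
(cf.\ \cite{BBL05}).

\begin{proposition}\label{p:bot}
Let $P$ be an operator and $\rho$ a probabilistic role. Let $\T$ be a $\PEL_\bot$-TBox and $C$ a
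$\PEL$-concept, both having $\rho$ as their only role. Let $\T'$ be obtained from $\T$ by
replacing $\bot$ with a fresh concept name $\Er$, and adding
\[
\Er\sqsubseteq P\,\Er,\qquad P\,\Er\sqsubseteq\Er,\qquad\exists\rho.\Er\sqsubseteq\Er .
\]
Then $C$ is $\T$-satisfiable iff $\T'\not\models C\sqsubseteq\Er$.
\end{proposition}

\begin{proof}
$\Rightarrow$: A model of $\T$ becomes a model of $\T'$ if we make $\Er$ empty in all worlds.

$\Leftarrow$: Suppose that $d\in C^w-\Er^w$ in a model of $\T'$. By the first two new
inclusions, $\Er$ is rigid. By the third, the set $\Delta-\Er^w$ is closed under
$\rho$-successors. So restricting the model to this set preserves the truth of all concepts
whose only role is $\rho$. In the restriction $\Er$ is empty in all worlds. Hence it is a model
of $\T$ in which $d$ meets $C$.
\end{proof}

\section{Counter machines and real-valued faulty approximations}\label{cm}

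Fix a number $N>0$ of counters. The \emph{operations} are $\inc_i$, $\dec_i$ and $\zero_i$, for
$i<N$. The \emph{effect} $e_i(\alpha)$ of an operation $\alpha$ on counter $i$ is $1$ if
$\alpha=\inc_i$, is $-1$ if $\alpha=\dec_i$, and is $0$ otherwise.

Let $\vec\alpha=\tup{\alpha_n:n<L}$ be a sequence of operations, where $L\leq\omega$. Its
\emph{positions} are the natural numbers $n\leq L$. For each position $n$, put
\[
c_i(n):=\sum_{n'<n}e_i(\alpha_{n'}).
\]
We call $\vec\alpha$ \emph{reliable} if $c_i(n)\geq 1$ whenever $\alpha_n=\dec_i$, and
$c_i(n)=0$ whenever $\alpha_n=\zero_i$.

Faulty runs assign a value in $\mathbb R\cup\{\infty\}$ to each counter at each position.
A \emph{lossy $\vec\alpha$-run} is such an assignment $c^\circ$ where, for all $i<N$ and $n<L$,
\[
c_i^\circ(0)\leq 0,\qquad c_i^\circ(n+1)\leq c_i^\circ(n)+e_i(\alpha_n),\qquad
c_i^\circ(n)>0\ \mbox{ if }\alpha_n=\dec_i .
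\]
An \emph{insertion-error $\vec\alpha$-run} is an assignment $c^\bullet$ where, for all $i<N$ and
$n<L$,
\[
c_i^\bullet(0)\geq 0,\qquad c_i^\bullet(n+1)\geq c_i^\bullet(n)+e_i(\alpha_n),\qquad
c_i^\bullet(n)<1\ \mbox{ if }\alpha_n=\zero_i .
\]
The next statement and its proof are adapted from \cite[Prop.~3]{HKK16}, where the values are
natural numbers. In our version each run checks only one kind of test, and does so with a
margin. This leaves room for a small error at every step.

\begin{proposition}\label{p:approx} {\bf (real-valued faulty approximation)}\\
A sequence $\vec\alpha$ is reliable iff it has both a lossy and an insertion-error run.
\end{proposition}

\begin{proof}
If $\vec\alpha$ is reliable, then $c$ is a run of both kinds. Conversely, let $c^\circ$ and
$c^\bullet$ be given. By induction on $n$, we have
\[
c_i^\circ(n)\leq c_i(n)\leq c_i^\bullet(n)
\]
at every position. If $\alpha_n=\dec_i$, then the integer $c_i(n)$ is positive by the left
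inequality. It follows that no $c_i(n)$ is negative. If $\alpha_n=\zero_i$, then $c_i(n)<1$ by
the right inequality, and so $c_i(n)=0$.
\end{proof}

A (nondeterministic) \emph{counter machine} $M$ has a finite set $Q$ of states, containing three
distinct states $\qini$, $\qrec$ and $\qfin$. Each state other than $\qfin$ has a non-empty
finite list of \emph{instructions} $\tup{\alpha,q'}$, where $\alpha$ is an operation and
$q'\in Q$. The state $\qfin$ has no instructions. As repetitions are allowed, we may assume
that all the lists have the same length $\ell$.

For $k<\omega$, a \emph{$k$-path} of $M$ consists of a sequence
$\vec\alpha=\tup{\alpha_n:n<L}$ with $k\leq L\leq\omega$, and a state $q_n$ for each position
$n\geq k$, such that
\begin{itemize}
\item $\alpha_n=\inc_0$ for $n<k$ (these steps load the input), and $q_k=\qini$;
\item $\tup{\alpha_n,q_{n+1}}$ is an instruction of $q_n$, for $k\leq n<L$.
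\end{itemize}
The path is \emph{reliable} if $\vec\alpha$ is. It is \emph{successful} if either $L<\omega$ and
$q_L=\qfin$, or $L=\omega$ and $q_n=\qrec$ for infinitely many $n$. We say that $M$
\emph{accepts} $k$ if it has a reliable and successful $k$-path. We need two standard facts.

\medskip\noindent
\underline{{\sc Halting}} \cite{Minsky67}:\\[3pt]
Every recursively enumerable $X\subseteq\omega$ is the set of numbers accepted by some machine
in which no instruction leads to $\qrec$.

\medskip\noindent
\underline{{\sc Recurrence}} (cf.\ \cite{Harel86,AlurH94}):\\[3pt]
Every $\Sigma^1_1$-set $X\subseteq\omega$ is the set of numbers accepted by some machine.

\medskip\noindent
To obtain the second fact in this form, use Kleene's normal form: there is a decidable relation
$R$ such that $k\in X$ iff some $f:\omega\to\omega$ satisfies $R(k,\tup{f(0),\dots,f(n-1)})$ for
all $n$. The machine stores $k$ and the code of a finite sequence $s$, initially empty, and works
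in rounds. In each round it decides $R(k,s)$. If the answer is no, it enters an endless loop
that avoids $\qrec$. Otherwise it visits $\qrec$, guesses a number by a loop of increments, and
appends this number to $s$. It never enters $\qfin$.

\section{Undecidable logics with one probabilistic role}\label{undec}

Throughout this section, $P=P_{\cmp p}$ is an arbitrary operator with $0<p<1$, and $\rho$ is an
arbitrary probabilistic role. The operator in $\rho$ may be $P$ or any other. By
$\EL(P,\rho)$ we denote the fragment of $\PEL$ in which $\rho$ is the only role, and $P$ is the
only operator applied to concepts.

\begin{theorem}\label{t:main}
There exist an $\EL(P,\rho)$-TBox $\T$ and a concept name $\Er$ such that the set of
$\EL(P,\rho)$-concepts $C$ with $\T\models C\sqsubseteq\Er$ is $\Pi^1_1$-hard.
\end{theorem}

Together with Prop.~\ref{p:upper} and \eqref{known}, this gives:

\begin{corollary}\label{co:full}
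Subsumption is $\Pi^1_1$-complete in both $\PALC$ and $\PEL$.
\end{corollary}

\begin{corollary}\label{co:dich}
Restrict $\PALC$ or $\PEL$ to a finite set $O$ of operators, each applicable to concepts and to
roles. Then subsumption is decidable if $O\subseteq\{P_{>0},P_{\geq 1}\}$, and
$\Pi^1_1$-complete otherwise.
\end{corollary}

For the proof of Theorem~\ref{t:main}, we associate with each counter machine $M$ a TBox $\T_M$,
in which $\bot$ may occur. We begin with a device for comparing probabilities.
A \emph{constraint} is an expression
\begin{equation}\label{constraint}
S\req\Pr(V)\cmp a\cdot\Pr(U)+b,
\end{equation}
where $S$, $U$, $V$ are concepts, and $a\geq 0$ and $b$ are rationals. If $a=0$, then we take
$U=\top$ and omit its term. We say that \eqref{constraint} \emph{holds} in an interpretation if
$\Pr_d(V)\cmp a\Pr_d(U)+b$ for every $d$ that meets $S$. It \emph{holds strictly} if the same is
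true with $>$ in place of $\cmp$.

We translate \eqref{constraint} into inclusions. Take an integer $m>0$ such that $ma$ and $mb$
are integers. Then take an integer $K>0$ such that $Kp$ is an integer and
\begin{equation}\label{range}
ma\leq h\leq K-m,\qquad\mbox{where }h:=Kp-mb .
\end{equation}
As $0<p<1$, every sufficiently large multiple of the denominator of $p$ will do. So we can use
the same $K$ for any finite number of constraints. Let $\G_0,\dots,\G_{K-1}$ be fresh concept
names, used for this constraint only. For non-empty $J\subseteq\{0,\dots,K-1\}$, let $\G_J$ be
the conjunction of the $\G_j$ with $j\in J$. The \emph{translation} of \eqref{constraint}
consists of
\begin{align}
\label{g0} S&\sqsubseteq P\,\G_j, &&\mbox{for }j<K,\\
\label{g1} \G_J&\sqsubseteq V, &&\mbox{for }|J|=h+1,\\
\label{g2} \G_J&\sqsubseteq\bot, &&\mbox{for }|J|=h+m+1,\\
\label{g3} U\sqcap\G_J&\sqsubseteq V, &&\mbox{for }|J|=h-ma+1,\\
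\label{g4} U\sqcap\G_J&\sqsubseteq\bot, &&\mbox{for }|J|=h-ma+m+1.
\end{align}
Given an interpretation $\I$, let $\I\times K$ be obtained by replacing each world $w$ with $K$
copies $\tup{w,z}$, $z<K$, each of probability $\mu(w)/K$. Every concept has the same extension
in $\tup{w,z}$ as it had in $w$.

\begin{claim}\label{c:lin} {\bf (linear inequalities)}
\begin{itemize}
\item[{\rm (i)}] A constraint holds in every model of its translation.
\item[{\rm (ii)}] If a constraint holds strictly in $\I$, then $\I\times K$ can be made a model
of its translation by changing only the extensions of $\G_0,\dots,\G_{K-1}$.
\end{itemize}
\end{claim}

\begin{proof}
Fix an object $d$. For a concept $C$, let $\chi_C(w)$ be $1$ if $d\in C^w$, and $0$ otherwise.
Considering the cases $\chi_U(w)=0$ and $\chi_U(w)=1$ in turn, we see that
\eqref{g1}--\eqref{g4} are all true at $d$ in $w$ iff
\begin{equation}\label{pointwise}
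\sum_{j<K}\chi_{\G_j}(w)\ \leq\ g(w),\qquad\mbox{where }
g(w):=h+m\,\chi_V(w)-ma\,\chi_U(w).
\end{equation}
By \eqref{range}, $g(w)$ is an integer with $0\leq g(w)\leq K$. Its expected value is
\begin{equation}\label{expectation}
\sum_{w\in W}\mu(w)g(w)=Kp+m\bigl(\Pr\nolimits_d(V)-a\Pr\nolimits_d(U)-b\bigr).
\end{equation}

(i): If $d$ meets $S$, then $\sum_{j<K}\Pr_d(\G_j)\cmp Kp$ by \eqref{g0}. By \eqref{pointwise},
this sum is at most \eqref{expectation}. Hence $\Pr_d(V)-a\Pr_d(U)-b\cmp 0$.

(ii): If $d$ does not meet $S$, then we make every $\G_j$ false at $d$ in all worlds. Then
\eqref{g0} is vacuous at $d$, and \eqref{pointwise} holds because $g(w)\geq 0$. If $d$ meets
$S$, then we put
\[
d\in\G_j^{\tup{w,z}}\qquad\mbox{iff}\qquad\bigl((j+z)\bmod K\bigr)<g(w).
\]
For fixed $w$ and $z$, exactly $g(w)$ values of $j$ satisfy this condition, and so
\eqref{pointwise} holds in $\tup{w,z}$. For fixed $w$ and $j$, exactly $g(w)$ values of $z$
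satisfy it, and so $K\cdot\Pr_d(\G_j)$ equals \eqref{expectation}. As the constraint holds
strictly, we obtain $\Pr_d(\G_j)>p$, which gives \eqref{g0}.
\end{proof}

From now on, a constraint occurring in a TBox stands for its translation.
Fix a counter machine $M$. We first make the objects follow its instructions. Take concept names
$\St_q$ for the states, $\Do_\alpha$ for the operations, and $\Ch_{q,j}$ for $q\ne\qfin$ and
$0\leq j\leq\ell$. For each $q\ne\qfin$, we use
\begin{align}
\label{ch1}
&\St_q\req\Pr(\Ch_{q,j})\cmp\tfrac{2}{2\ell+1}, &&\mbox{for }0\leq j\leq\ell,\\
\label{ch2}
&\Ch_{q,j}\sqcap\Ch_{q,j'}\sqsubseteq\bot, &&\mbox{for }1\leq j<j'\leq\ell,\\
\label{ch3}
&\Ch_{q,0}\sqcap\Ch_{q,j}\sqsubseteq\Do_\alpha\sqcap\exists\rho.\St_{q'},
&&\mbox{for }1\leq j\leq\ell,
\end{align}
where in \eqref{ch3} the pair $\tup{\alpha,q'}$ is the $j$th instruction of $q$.

\begin{claim}\label{c:choice} {\bf (choosing an instruction)}\\
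Suppose that $d$ meets $\St_q$ in a model of \eqref{ch1}--\eqref{ch3}, where $q\ne\qfin$. Then
there are an instruction $\tup{\alpha,q'}$ of $q$ and an object $d'$ such that $d$ meets
$\Do_\alpha$, $d\,\rho\,d'$, and $d'$ meets $\St_{q'}$.
\end{claim}

\begin{proof}
By \eqref{ch1} and Claim~\ref{c:lin}(i), the numbers $\Pr_d(\Ch_{q,j})$ add up to at least
$\frac{2\ell+2}{2\ell+1}>1$. So two of the $\Ch_{q,j}$ are true at $d$ in the same world. By
\eqref{ch2}, one of the two is $\Ch_{q,0}$. Now apply \eqref{ch3}.
\end{proof}

Next come the counters. For each $i<N$ we take two concept names $\Cl$ and $\Cg$, and read off
two values of counter $i$ at an object $d$:
\[
c_i^\circ[d]:=-\log_2\bigl(2-2\Pr\nolimits_d(\Cl)\bigr),\qquad
c_i^\bullet[d]:=-\log_2\bigl(2\Pr\nolimits_d(\Cg)\bigr),
\]
where $-\log_2 0=\infty$. For each $i<N$ and each operation $\alpha$, the first value is
governed by
\begin{align}
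\label{l0} \Ini&\req\Pr(\bot)\cmp\Pr(\Cl)-\tfrac12,\\
\label{l1} \Do_\alpha&\req\Pr(\Cl)\cmp
 2^{e_i(\alpha)}\cdot\Pr(\exists\rho.\Cl)+1-2^{e_i(\alpha)},\\
\label{l2} \Do_{\dec_i}&\req\Pr(\Cl)\cmp\tfrac23,
\end{align}
and the second by
\begin{align}
\label{i0} \Ini&\req\Pr(\bot)\cmp\Pr(\Cg)-\tfrac12,\\
\label{i1} \Do_\alpha&\req\Pr(\Cg)\cmp 2^{e_i(\alpha)}\cdot\Pr(\exists\rho.\Cg),\\
\label{i2} \Do_{\zero_i}&\req\Pr(\Cg)\cmp\tfrac13 .
\end{align}
Here $\Ini$ is a further concept name, which marks the start of the computation.

\begin{claim}\label{c:count} {\bf (counting with one-sided errors)}\\
In every model of \eqref{l0}--\eqref{i2}, the following hold for all objects $d,d'$ and all
$i<N$:
\begin{itemize}
\item[{\rm (i)}] If $d$ meets $\Ini$, then $c_i^\circ[d]\leq 0\leq c_i^\bullet[d]$.
\item[{\rm (ii)}] If $d$ meets $\Do_\alpha$ and $d\,\rho\,d'$, then
$c_i^\circ[d']\leq c_i^\circ[d]+e_i(\alpha)$ and
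$c_i^\bullet[d']\geq c_i^\bullet[d]+e_i(\alpha)$.
\item[{\rm (iii)}] If $d$ meets $\Do_{\dec_i}$, then $c_i^\circ[d]>0$.
\item[{\rm (iv)}] If $d$ meets $\Do_{\zero_i}$, then $c_i^\bullet[d]<1$.
\end{itemize}
\end{claim}

\begin{proof}
All the constraints hold by Claim~\ref{c:lin}(i).

(i): As $\Pr_d(\bot)=0$, both $\Pr_d(\Cl)$ and $\Pr_d(\Cg)$ are at most $\frac12$, by \eqref{l0}
and \eqref{i0}.

(ii): By \eqref{l1}, \eqref{i1} and \eqref{mono}, we have
\[
1-\Pr\nolimits_d(\Cl)\leq 2^{e_i(\alpha)}\bigl(1-\Pr\nolimits_{d'}(\Cl)\bigr)
\qquad\mbox{and}\qquad
\Pr\nolimits_d(\Cg)\geq 2^{e_i(\alpha)}\Pr\nolimits_{d'}(\Cg).
\]
Multiply by $2$ and apply the decreasing function $-\log_2$.

(iii): By \eqref{l2}, $c_i^\circ[d]\geq\log_2\frac32>0$.

(iv): By \eqref{i2}, $c_i^\bullet[d]\leq\log_2\frac32<1$.
\end{proof}

It remains to exclude infinite paths that visit $\qrec$ only finitely often. We take one more
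concept name $\Fu$, put $\gamma[d]:=p-\Pr_d(\Fu)$, and use
\begin{align}
\label{f1} &P\,\Fu\sqsubseteq\bot,\\
\label{f2} &\St_q\req\Pr(\Fu)\cmp\tfrac12\cdot\Pr(\exists\rho.\Fu)+\tfrac p2,
\qquad\mbox{for }q\notin\{\qrec,\qfin\}.
\end{align}

\begin{claim}\label{c:rec} {\bf (recurrence)}\\
No model of \eqref{f1}--\eqref{f2} has an infinite sequence $d_0\,\rho\,d_1\,\rho\,\cdots$ in
which every $d_n$ meets some $\St_q$ with $q\notin\{\qrec,\qfin\}$.
\end{claim}

\begin{proof}
Suppose there is such a sequence. By \eqref{f2}, Claim~\ref{c:lin}(i) and \eqref{mono}, we have
$\gamma[d_{n+1}]\cmp 2\gamma[d_n]$ for all $n$. If $\cmp$ is $\geq$, then \eqref{f1} gives
$\gamma[d_0]>0$. If $\cmp$ is $>$, then it gives $\gamma[d_0]\geq 0$. In both cases
$\gamma[d_1]>0$, and so the numbers $\gamma[d_n]$ are unbounded. But they are all at most $p$.
\end{proof}

Let $\T_M$ consist of \eqref{ch1}--\eqref{f2}, with all the constraints translated using the same
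$K$. The input is supplied by the concepts
\[
\Inp_0:=\St_{\qini},\qquad\Inp_{k+1}:=\Do_{\inc_0}\sqcap\exists\rho.\Inp_k .
\]

\begin{lemma}\label{l:run} {\bf (emulating the two faulty runs)}\\
If $\Ini\sqcap\Inp_k$ is $\T_M$-satisfiable, then $M$ has a successful $k$-path whose sequence
of operations has both a lossy and an insertion-error run.
\end{lemma}

\begin{proof}
Let $d_0$ meet $\Ini\sqcap\Inp_k$ in a model of $\T_M$. Then there are objects
$d_0\,\rho\,d_1\,\rho\cdots\rho\,d_k$ such that $d_n$ meets $\Do_{\inc_0}$ for $n<k$, and $d_k$
meets $\St_{\qini}$. Put $\alpha_n:=\inc_0$ for $n<k$, and $q_k:=\qini$. Now suppose that
$n\geq k$ and $d_n$ meets $\St_{q_n}$. If $q_n=\qfin$, then we stop with $L:=n$. Otherwise,
Claim~\ref{c:choice} gives an instruction $\tup{\alpha_n,q_{n+1}}$ of $q_n$ and an object
$d_{n+1}$ such that $d_n$ meets $\Do_{\alpha_n}$, $d_n\,\rho\,d_{n+1}$, and $d_{n+1}$ meets
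$\St_{q_{n+1}}$. (An object may occur more than once, and may meet other $\St_q$ and
$\Do_\alpha$ as well. This does not affect the argument.)

We obtain a $k$-path. If it is finite, then it ends in $\qfin$. If it is infinite, then it
visits $\qrec$ infinitely often, by Claim~\ref{c:rec} applied to the tails of the sequence
$d_k,d_{k+1},\dots$. So it is successful. By Claim~\ref{c:count},
$c_i^\circ(n):=c_i^\circ[d_n]$ defines a lossy $\vec\alpha$-run, and
$c_i^\bullet(n):=c_i^\bullet[d_n]$ defines an insertion-error $\vec\alpha$-run.
\end{proof}

We call an interpretation \emph{finite and uniform} if $\Delta$ and $W$ are finite and all
worlds have the same probability.

\begin{lemma}\label{l:sound} {\bf (soundness)}\\
If $M$ has a reliable and successful $k$-path, then $\Ini\sqcap\Inp_k$ is $\T_M$-satisfiable.
If the path is finite, then the model can be chosen finite and uniform.
\end{lemma}

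\begin{proof}
Let the path have length $L$, operations $\alpha_n$, states $q_n$ and counter values $c_i(n)$.
For $k\leq n<L$, choose $j_n$ such that $\tup{\alpha_n,q_{n+1}}$ is the $j_n$th instruction of
$q_n$. For each position $n$, let $\kappa(n)\geq 0$ be least such that $n+\kappa(n)\geq k$ and
$q_{n+\kappa(n)}\in\{\qrec,\qfin\}$. This number exists, as the path is successful.

In order to apply Claim~\ref{c:lin}(ii), we have to make an error at every step. Fix rationals
$0<\varepsilon_0<\varepsilon_1<\dots<\frac13$, and put
\[
u_i(n):=(1-\varepsilon_n)\,2^{-c_i(n)-1},\qquad
v_i(n):=(1+\varepsilon_n)\,2^{-c_i(n)-1},\qquad
\gamma(n):=p\cdot 3^{-\kappa(n)} .
\]
The numbers $u_i(n)$, $1-v_i(n)$ and $p-\gamma(n)$ are rationals in $[0,1]$. We need a countable
probability space $\Omega$ that has a subset $\Omega[x]$ of probability $x$, for each $x$ among
them. If $L<\omega$, take a uniform space whose size is a common denominator of these numbers.
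If $L=\omega$, take $\Omega=\{1,2,\dots\}$, where $s$ has probability $2^{-s}$, and obtain
$\Omega[x]$ from a binary expansion of $x$.

We define an interpretation $\I$. Its objects are the positions of the path. Its worlds are the
pairs $\tup{s,j}\in\Omega\times\{1,\dots,\ell\}$, where the probability of $\tup{s,j}$ is that
of $s$ divided by $\ell$. In every world, the role name in $\rho$ is interpreted as
$\{\tup{n,n+1}:n<L\}$. Then this is also the extension of $\rho$. At an object $n$ in a world
$\tup{s,j}$, we make
\begin{center}
\begin{tabular}{lll}
$\Ini$ & true iff & $n=0$,\\
$\Do_\alpha$ & true iff & $n<L$ and $\alpha=\alpha_n$,\\
$\St_q$ & true iff & $n\geq k$ and $q=q_n$,\\
$\Ch_{q,0}$ & true iff & $k\leq n<L$, $q=q_n$ and $j=j_n$,\\
$\Ch_{q,j'}$ & true iff & $k\leq n<L$, $q=q_n$ and $j=j'$\quad(for $j'\geq 1$),\\
$\Cl$ & true iff & $s\in\Omega[1-v_i(n)]$,\\
$\Cg$ & true iff & $s\in\Omega[u_i(n)]$,\\
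$\Fu$ & true iff & $s\in\Omega[p-\gamma(n)]$.
\end{tabular}
\end{center}
Then $\Ini\sqcap\Inp_k$ is true at $0$ in every world. The inclusions \eqref{ch2} and
\eqref{ch3} hold by definition, and \eqref{f1} holds because $\gamma(n)>0$.

We check that all the constraints hold strictly in $\I$. If $n$ meets some $\Do_\alpha$, or some
$\St_q$ with $q\ne\qfin$, then $n<L$. In this case $n+1$ is the only $\rho$-successor of $n$, and
so $\Pr_n(\exists\rho.C)=\Pr_{n+1}(C)$ for every $C$.
\begin{itemize}
\item
\eqref{ch1}: If $n$ meets $\St_q$, then $\Pr_n(\Ch_{q,j})=\frac1\ell>\frac2{2\ell+1}$ for
$0\leq j\leq\ell$.
\item
\eqref{l0} and \eqref{i0}: We have $1-v_i(0)=u_i(0)=\frac{1-\varepsilon_0}2<\frac12$.
\item
\eqref{l1} and \eqref{i1}: We need $v_i(n)<2^{e_i(\alpha_n)}v_i(n+1)$ and
$u_i(n)>2^{e_i(\alpha_n)}u_i(n+1)$. As $c_i(n+1)=c_i(n)+e_i(\alpha_n)$, both inequalities reduce
to $\varepsilon_n<\varepsilon_{n+1}$.
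\item
\eqref{l2}: If $\alpha_n=\dec_i$, then $c_i(n)\geq 1$, and so
$v_i(n)\leq\frac{1+\varepsilon_n}4<\frac13$.
\item
\eqref{i2}: If $\alpha_n=\zero_i$, then $c_i(n)=0$, and so
$u_i(n)=\frac{1-\varepsilon_n}2>\frac13$.
\item
\eqref{f2}: If $n\geq k$ and $q_n\notin\{\qrec,\qfin\}$, then $\kappa(n+1)=\kappa(n)-1$, and so
$\gamma(n+1)=3\gamma(n)>2\gamma(n)$.
\end{itemize}
Each constraint has its own names $\G_j$, and these occur only in its translation. So we can
apply Claim~\ref{c:lin}(ii) to all the constraints at once, and turn $\I\times K$ into a model
of $\T_M$. If $L<\omega$, then this model is finite and uniform.
\end{proof}

By Lemma~\ref{l:run}, Prop.~\ref{p:approx} and Lemma~\ref{l:sound}, $M$ accepts $k$ iff
$\Ini\sqcap\Inp_k$ is $\T_M$-satisfiable. So Prop.~\ref{p:bot} gives an $\EL(P,\rho)$-TBox
$\T_M'$, not depending on $k$, such that
\begin{equation}\label{reduction}
M\mbox{ does not accept }k\qquad\mbox{iff}\qquad
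\T_M'\models\Ini\sqcap\Inp_k\sqsubseteq\Er .
\end{equation}
Taking a machine that accepts a $\Sigma^1_1$-complete set, we obtain Theorem~\ref{t:main}.

\bigskip
The proof is insensitive to several choices in the semantics. It remains valid if $\rho$ is an
ordinary role name that is required to be rigid. It also remains valid if worlds of probability
$0$ are forbidden, as the models in Lemma~\ref{l:sound} have none. Further, undecidability does
not depend on infinite models:

\begin{theorem}\label{t:fin}
There exist an $\EL(P,\rho)$-TBox $\T$ and a concept name $\Er$ with the following property.
Let $\mathcal K$ be any class of interpretations that contains all finite and uniform ones. Then
the set of $\EL(P,\rho)$-concepts $C$ such that $C\sqsubseteq\Er$ holds in all models of $\T$
from $\mathcal K$ is not recursively enumerable.
\end{theorem}

\begin{proof}
Let $M$ accept a recursively enumerable but undecidable set $X$, with no instruction leading to
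$\qrec$. Take $\T:=\T_M'$. If $k\notin X$, then $\Ini\sqcap\Inp_k\sqsubseteq\Er$ holds in all
models of $\T$, by \eqref{reduction}. If $k\in X$, then $M$ has a reliable and successful
$k$-path, which must be finite. By Lemma~\ref{l:sound}, some object meets $\Ini\sqcap\Inp_k$ in
a finite and uniform model of $\T_M$. Making $\Er$ empty, we get a model of $\T$ from
$\mathcal K$ in which the inclusion fails. So the complement of $X$ reduces to the set in
question.
\end{proof}

\section{Decidability without TBoxes}\label{decid}

In Section~\ref{undec}, the TBox imposes linear inequalities along paths of unbounded length.
A concept on its own reaches only to a bounded depth. We now show that arbitrary thresholds are
then no more expensive than the logic $\KS$.

\begin{theorem}\label{t:dec}
Satisfiability of $\PALC$-concepts with respect to the empty TBox is {\sc NExpTime}-complete.
Every concept that is satisfiable in this sense is satisfiable with finitely many objects and
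worlds.
\end{theorem}

\begin{proof}
Satisfiability in $\KS$ is {\sc NExpTime}-hard \cite{Marx99}. Given a bimodal formula $\phi$,
let $\phi^\dag$ be the concept obtained by replacing the $\mathbf K$-diamond with
$\exists P_{\geq 1}r$ and the $\mathbf{S5}$-diamond with $P_{>0}$. Then $\phi$ is satisfiable
iff $P_{>0}\,\phi^\dag$ is. Indeed, in one direction we give positive probabilities to the
points of the universal component of a countable product model. In the other, we delete the
worlds of probability $0$.

For the upper bound, we add probabilities to the quasimodels used for products with
$\mathbf{S5}$ in \cite{GKWZ03}. Let $C_0$ be a concept of length $n$, let $\sub$ be the set of
its subconcepts, and let $H$ be its \emph{depth}, that is, the nesting depth of $\exists$ in it.
A \emph{type} is a subset $t$ of $\sub$ that respects $\top$, $\neg$ and $\sqcap$.
A \emph{link from $t$ to $t'$} is a triple $\tup{t,R,t'}$, where $R$ is a set of role names
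occurring in $C_0$.

Consider a finite tree of height at most $H$. Let each node $x$ carry a non-empty set $T_x$ of
types, and a probability distribution $\pi_x$ on $T_x$. Let each edge $xy$, from a node $x$ to a
child $y$, carry a set $T_{xy}$ of links from members of $T_x$ to members of $T_y$, and a
probability distribution $\pi_{xy}$ on $T_{xy}$. The distributions may take the value $0$. We say
that a role $\sigma$ \emph{holds} in $\tup{t,R,t'}\in T_{xy}$ if either $\sigma\in R$, or
$\sigma=P_{\cmp p}\,r$ and
\[
\pi_{xy}\{\tup{t_1,R_1,t_1'}\in T_{xy}:r\in R_1\}\cmp p .
\]
Such a tree is a \emph{quasimodel} if $C_0$ belongs to some type at the root, and the following
hold for all nodes $x$ and edges $xy$:
\begin{itemize}
\item[(Q1)]
For $t\in T_x$ and $P_{\cmp p}\,C\in\sub$, we have $P_{\cmp p}\,C\in t$ iff
$\pi_x\{t'\in T_x:C\in t'\}\cmp p$.
\item[(Q2)]
$T_{xy}$ contains a link from every $t\in T_x$, and the first and third marginals of $\pi_{xy}$
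are $\pi_x$ and $\pi_y$.
\item[(Q3)]
If $\exists\sigma.C\in\sub$, $\sigma$ holds in $\tup{t,R,t'}\in T_{xy}$, and $C\in t'$, then
$\exists\sigma.C\in t$.
\item[(Q4)]
If $x$ is at depth less than $H$ and $\exists\sigma.C\in t\in T_x$, then there are a child $y$ of
$x$ and a link $\eta=\tup{t,R,t'}\in T_{xy}$ such that $\sigma$ holds in $\eta$, $C\in t'$, and
$\pi_{xy}(\eta)>0$ in case $\pi_x(t)>0$.
\end{itemize}

\emph{From models to quasimodels.}
Suppose that some object meets $C_0$. We build a tree from the top, assigning an object $d_x$ to
each node $x$, and starting with this object. Let $T_x$ be the set of types that $d_x$ has in
the various worlds, and let $\pi_x$ give their probabilities. Define $T_{xy}$ and $\pi_{xy}$
from the pair $\tup{d_x,d_y}$ in the same way. Then (Q1)--(Q3) hold automatically. If $x$ is at
depth less than $H$, then for each $t\in T_x$ and each $\exists\sigma.C\in t$ we pick a world
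$w$ in which $d_x$ has type $t$, with $\mu(w)>0$ in case $\pi_x(t)>0$. We add a child $y$ such
that $d_y$ is a witness for $d_x\in(\exists\sigma.C)^w$. This gives (Q4). Each node has at most
$n2^n$ children, and so the quasimodel has $2^{O(n^2)}$ nodes.

To test whether there is a quasimodel of this size, guess the tree, the sets $T_x$ and $T_{xy}$,
which of their members have positive probability, and which of the probabilistic roles of $C_0$
hold on each edge. The remaining conditions on the distributions form a system of strict and
non-strict linear inequalities with rational coefficients, of exponential size. Its solvability
can be decided in time polynomial in this size, and if it is solvable then it has a rational
solution. So it suffices to turn a quasimodel with rational distributions into a finite model.

\emph{From quasimodels to models.}
Let $Z$ be an integer that is at least the number of all links, and is a common denominator of
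the ratios $\pi_{xy}(\eta)/\pi_x(t)$, where $\eta\in T_{xy}$ is a link from $t$ and
$\pi_x(t)>0$. For each edge $xy$ and each $t\in T_x$, we use (Q2) to choose a function
$f_{y,t}$ from $\mathbb Z/Z\mathbb Z$ to the links from $t$ in $T_{xy}$, as follows. If
$\pi_x(t)>0$, then each such link $\eta$ has exactly $Z\pi_{xy}(\eta)/\pi_x(t)$ preimages. If
$\pi_x(t)=0$, then $f_{y,t}$ is any surjection. In both cases, the links provided by (Q4) are in
the range of $f_{y,t}$.

Let $x_0$ be the root. The worlds are the tuples $w=\tup{t_0,z_1,\dots,z_H}$, where
$t_0\in T_{x_0}$ and $z_1,\dots,z_H\in\mathbb Z/Z\mathbb Z$. We put
$\mu(w):=\pi_{x_0}(t_0)/Z^H$. The objects are the tuples
$d=\tup{x_0,x_1,s_1,\dots,x_j,s_j}$, where $x_0,\dots,x_j$ is a path down the tree and
$s_1,\dots,s_j\in\mathbb Z/Z\mathbb Z$. If $j>0$, then the \emph{parent} of $d$ is obtained by
deleting its last two entries. Given $w$ and $d$, define $R_i$ and $t_i$ for $1\leq i\leq j$ by
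\[
\tup{t_{i-1},R_i,t_i}:=f_{x_i,t_{i-1}}(z_i+s_i).
\]
In $w$, we make a concept name true at $d$ iff it belongs to $t_j$. If $j>0$, then we let the
role names in $R_j$ connect the parent of $d$ to $d$. No other pairs are connected.

Fix $d$, and let $w$ be random. Then $z_i+s_i$ is uniformly distributed and independent of
$t_{i-1}$. So by (Q2) and induction on $i$, the link $\tup{t_{i-1},R_i,t_i}$ has distribution
$\pi_{x_{i-1}x_i}$, and $t_i$ has distribution $\pi_{x_i}$. Consequently, a role of $C_0$
connects the parent of $d$ to $d$ in $w$ iff it holds in $\tup{t_{j-1},R_j,t_j}$. Also, as
$0\cmp p$ fails for every operator, roles connect only parents to their children.

We claim that, for all $d$ and $w$ as above and all $C\in\sub$ of depth at most $H-j$,
\[
d\in C^w\qquad\mbox{iff}\qquad C\in t_j .
\]
We use induction on $C$. The Boolean cases are clear, and the case of $P_{\cmp p}$ follows from
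(Q1). For $\exists\sigma.C$, the left-to-right implication follows from (Q3). For the converse,
take $y$ and $\eta$ as in (Q4), and choose $s$ with $f_{y,t_j}(z_{j+1}+s)=\eta$. Then the object
obtained by appending $y,s$ to $d$ is the required witness. Finally, $C_0$ belongs to some
$t_0\in T_{x_0}$, and so the object $\tup{x_0}$ meets $C_0$.
\end{proof}

\section{Open problems}\label{open}

Corollary~\ref{co:dich} shows that, with general TBoxes and probabilistic roles, no choice of
thresholds other than $0$ and $1$ gives a decidable logic. Other restrictions may still do so.

\begin{enumerate}
\item
The inclusions \eqref{g1}--\eqref{g4} have conjunctions on their left-hand sides. For
probabilistic concepts, $\PEL$ is known to behave better with classical TBoxes, which only
define concept names, than with general ones \cite{GJLS11}. Is subsumption in $\PEL$ decidable
for cyclic classical TBoxes when probabilistic roles are present?

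\item
Inequality \eqref{mono} relies on qualified existential restrictions. What happens if only
$\exists\sigma.\top$ is allowed but inverse roles are added, as in the \emph{DL-Lite} family?

\item
The errors in Lemma~\ref{l:sound} become arbitrarily small. Suppose that a rational
$\varepsilon>0$ is part of the input, and an algorithm may answer arbitrarily whenever moving
the thresholds by at most $\varepsilon$ can change the correct answer. Our reduction says
nothing about this approximate form of subsumption. Is it decidable?

\item
The lower bound in Theorem~\ref{t:dec} uses negation. What is the exact complexity of
subsumption in $\PEL$ with respect to the empty TBox?
\end{enumerate}

\end{document}
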